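# A short proof of the existence of ground states for the critical curl–curl equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mederski and Szulkin proved that the best constant in the Sobolev inequality for the curl operator on $\mathbb R^3$ exceeds the Sobolev constant, is independent of the domain, and is attained by a ground state of $\operatorname{curl}\operatorname{curl}u=|u|^4u$. We give a short, self-contained proof, which also yields compactness of all minimizing sequences up to symmetries. The main step uses two test fields to show that almost-solutions converge strongly in $L^6$ wherever their $L^6$ norm is small. Apart from weak compactness, the only compactness theorem needed is that of Rellich and Kondrachov.

## 1. Introduction

### The theorem

We write $|\cdot|_p$ for the $L^p(\mathbb R^3)$ norm. Integrals are over $\mathbb R^3$ unless indicated otherwise. Let $S>0$ be the best constant in the scalar Sobolev inequality $S|f|_6^2\le|\nabla f|_2^2$. Put
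$$
E=\{u\in L^6(\mathbb R^3,\mathbb R^3):\operatorname{curl}u\in L^2\},\qquad W=\{w\in E:\operatorname{curl}w=0\}.
$$
With the norm $(|u|_6^2+|\operatorname{curl}u|_2^2)^{1/2}$, the space $E$ is a closed subspace of $L^6\times L^2$, so it is reflexive. Define
$$
d(u)=\inf_{w\in W}|u+w|_6,\qquad Q(u)=\frac{|\operatorname{curl}u|_2^2}{d(u)^2}\quad(u\notin W),\qquad S_{\rm curl}=\inf_{E\setminus W}Q .
$$
Thus $S_{\rm curl}$ is the best constant in
$$
|\operatorname{curl}u|_2^2\ \ge\ S_{\rm curl}\,\inf_{w\in W}|u+w|_6^2,\qquad u\in E. \tag{1}
$$
For an open set $\Omega$, let $E(\Omega)$ be the closure of $C_c^\infty(\Omega,\mathbb R^3)$ in $E$, and let $S_{\rm curl}(\Omega)=\inf_{E(\Omega)\setminus W}Q$. In [1] the space $E(\Omega)$ is called $W_0^6(\operatorname{curl};\Omega)$.

Let $F(a)=|a|^4a$ for $a\in\mathbb R^3$. A *solution* of
$$
\operatorname{curl}\operatorname{curl}u=|u|^4u\quad\text{in }\mathbb R^3 \tag{2}
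$$
is a critical point in $E$ of the functional $J$, where
$$
J(u)=\tfrac12|\operatorname{curl}u|_2^2-\tfrac16|u|_6^6,\qquad J'(u)h=\int\operatorname{curl}u\cdot\operatorname{curl}h-\int F(u)\cdot h .
$$
A *ground state* is a nonzero solution that minimizes $J$ among all nonzero solutions. Finally, let
$$
\mathcal N=\{u\in E\setminus W:\ |\operatorname{curl}u|_2^2=|u|_6^6,\ \operatorname{div}F(u)=0\}.
$$

**Theorem.**

**(a)** $S_{\rm curl}>S$.

**(b)** $\inf_{\mathcal N}J=\frac13S_{\rm curl}^{3/2}$, and the infimum is attained. Every minimizer is a ground state of (2) and gives equality in (1). If $u\in E\setminus W$ gives equality in (1), there are unique $t>0$ and $w\in W$ with $t(u+w)\in\mathcal N$, and $J(t(u+w))=\inf_{\mathcal N}J$.

**(c)** $S_{\rm curl}(\Omega)=S_{\rm curl}$ for every nonempty open set $\Omega$.

**(d)** If $(u_n)\subset\mathcal N$ is a minimizing sequence for $J$, there are $s_n>0$ and $y_n\in\mathbb R^3$ such that a subsequence of $s_n^{1/2}u_n(s_n\cdot+y_n)$ converges in $E$ to a minimizer.

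Parts (a) and (b) are the main theorem of Mederski and Szulkin [1, Theorem 1.2]. Part (c) is [1, Theorem 1.1], stated there for Lipschitz domains. Part (d) is the case $p=2$ of their later result [2, Theorem 1.1(b)]. We do not discuss the different constant $\overline S_{\rm curl}(\Omega)$ of [1]; see [6] for that.

### Previous proofs

There are two obstacles to compactness. The problem is invariant under translations and dilations. In addition, the curl gives no control of oscillations in the infinite-dimensional space $W$.

The proof in [1], followed in the survey [4], parametrizes $\mathcal N$ by a sphere, shows that the reduced functional is $C^1$, and applies Ekeland's principle. Solimini's theorem [8] gives a nonzero weak limit. The central step is a concentration–compactness theorem [1, Theorem 3.1]. It starts from Lions' description of defect measures [7] and proves that the optimal curl-free corrections converge almost everywhere. Part (a) is deduced from the classification of the Sobolev optimizers.

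The more recent proof in [2] covers $\operatorname{curl}u\in L^p$ for $1<p<3$ and avoids Palais–Smale sequences. It still uses Solimini's theorem and the concentration–compactness theorem, and it also proves almost everywhere convergence of the curls. For $p=3/2$, Frank and Loss [3] use an improved Sobolev inequality, Ekeland's principle, and a nonlinear Rellich–Kondrachov theorem based on work of Iwaniec. The duality between $p=2$ and $p=6/5$ in [5] takes the existence of optimizers from [1, 2].

### What is new

The contribution is the proof. Its key step, Lemma 2, gives **strong local convergence in the critical space $L^6$** by a direct absorption estimate. This shows at once that the weak limit is nonzero and that it solves the equation, so one lemma removes both obstacles.

| Step | In [1] | Here |
|---|---|---|
| Obtaining almost-solutions | $C^1$ reduction and Ekeland's principle | Expanding a square in $L^2$ (Lemma 1) |
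| The limit is nonzero | Solimini's theorem | Lemma 2 |
| The limit is a solution | Concentration–compactness theorem | Lemma 2 |
| $S_{\rm curl}>S$ | Classification of Sobolev optimizers | Equality in the triangle inequality |

The proof of the Theorem uses no defect measures, no almost everywhere convergence, no Brezis–Lieb lemma and no refined Sobolev inequality. Besides basic functional analysis, it needs the Sobolev and Poincaré inequalities, the Poincaré lemma, and the compactness of $W^{1,p}(B)\subset L^p(B)$ for a ball $B$. It relies on the curl term being quadratic, and we make no claim for $p\ne2$.

Several underlying ideas are classical. Fixing the scale by a concentration function follows Lions [7]. The principle that small energy gives compactness goes back to Sacks–Uhlenbeck [9] and, for the scalar critical equation, Struwe [10]. Testing with the gradient of a cut-off potential is the usual div–curl argument [11], and it also appears in [1]. Testing with the difference of the two components of a field is a standard device for strongly indefinite functionals.

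## 2. Preliminaries

The facts in this section are elementary, and we include their proofs. Let $D=\mathcal D^{1,2}(\mathbb R^3,\mathbb R^3)\subset E$ be the completion of $C_c^\infty$ in the norm $|\nabla\cdot|_2$.

**Helmholtz decomposition.** Every $u\in E$ can be written as
$$
u=v+w,\qquad v\in D,\quad \operatorname{div}v=0,\quad |\nabla v|_2=|\operatorname{curl}u|_2,\quad w\in W, \tag{3}
$$
where $v$ and $w$ depend linearly and continuously on $u$. Indeed, $b=\operatorname{curl}u\in L^2$ satisfies $\xi\cdot\hat b=0$. Define $\hat v=i\xi\times\hat b/|\xi|^2$. Then $|\xi||\hat v|=|\hat b|$, $\operatorname{div}v=0$ and $\operatorname{curl}v=b$.

Since $\operatorname{curl}\operatorname{curl}=-\Delta$ on divergence-free fields, we also have
$$
\int\operatorname{curl}v\cdot\operatorname{curl}h=\int\nabla v:\nabla h\qquad(v,h\in D,\ \operatorname{div}v=0). \tag{4}
$$

**Density.** The space $C_c^\infty(\mathbb R^3,\mathbb R^3)$ is dense in $E$, and $\{\nabla\varphi:\varphi\in C_c^\infty\}$ is dense in $W$.

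To see this, take $\eta\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. Put $\eta_R=\eta(\cdot/R)$ and $A_R=\{R<|x|<2R\}$. For $u\in E$,
$$
|\nabla\eta_R\times u|_2\le|\nabla\eta|_3\|u\|_{L^6(A_R)}\to0\qquad(R\to\infty),
$$
so $\eta_Ru\to u$ in $E$. For $w\in W$, the Poincaré lemma gives $w=\nabla\varphi$ with $\varphi\in W^{1,6}_{\rm loc}$. If $c_R$ is the mean of $\varphi$ on $A_R$, Poincaré's inequality gives $|(\varphi-c_R)\nabla\eta_R|_6\le C\|w\|_{L^6(A_R)}\to0$. Hence $\nabla(\eta_R(\varphi-c_R))\to w$ in $L^6$. In both cases mollification finishes the argument.

**Sobolev's inequality for fields.** For $v\in D$, let $f_1,\dots,f_6$ be the positive and negative parts of its three components. Then
$$
S|v|_6^2=S\Big|\sum_k f_k^2\Big|_3\le S\sum_k|f_k^2|_3\le\sum_k|\nabla f_k|_2^2=|\nabla v|_2^2. \tag{5}
$$
In (3) we have $d(u)\le|v|_6$, so $S_{\rm curl}\ge S$.

**The set $\mathcal N$.** The subspace $W$ is closed in $L^6$. By reflexivity and strict convexity, each class $u+W$ has exactly one element of least $L^6$ norm. By convexity and the density statement,
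$$
|u|_6=d(u)\iff\int F(u)\cdot w=0\ \text{ for all }w\in W\iff\operatorname{div}F(u)=0. \tag{6}
$$
Hence for $u\in E\setminus W$ there is exactly one pair $t>0$, $w\in W$ with $t(u+w)\in\mathcal N$. Namely, $u+w$ must be the element of least norm, and $t^4=|\operatorname{curl}u|_2^2/d(u)^6$.

Passing from $u$ to $t(u+w)$ does not change $Q$. On $\mathcal N$ we have
$$
Q(u)=|u|_6^4,\qquad J(u)=\tfrac13|u|_6^6=\tfrac13Q(u)^{3/2},\qquad\text{and therefore}\qquad\inf_{\mathcal N}J=\tfrac13S_{\rm curl}^{3/2}. \tag{7}
$$
Every nonzero solution $u$ of (2) lies in $\mathcal N$, as one sees by testing with $u$ and with elements of $W$.

**Symmetries.** The maps $u\mapsto s^{1/2}u(s\cdot+y)$, with $s>0$ and $y\in\mathbb R^3$, preserve $|u|_6$, $|\operatorname{curl}u|_2$ and $W$. Hence they preserve $Q$, $J$ and $\mathcal N$.

## 3. Two lemmas

**Lemma 1 (almost minimizers are almost solutions).** *For $u\in\mathcal N$ and $h\in E$,*
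$$
|J'(u)h|\le|u|_6^3\Big(\frac{Q(u)}{S_{\rm curl}}-1\Big)^{1/2}|\operatorname{curl}h|_2 .
$$

*Proof.* By (6), Hölder's inequality and (1),
$$
\Big|\int F(u)\cdot h\Big|\le|u|_6^5\,d(h)\le S_{\rm curl}^{-1/2}|u|_6^5\,|\operatorname{curl}h|_2 .
$$
So $\operatorname{curl}h\mapsto\int F(u)\cdot h$ is a well-defined bounded functional on a subspace of $L^2$. By the Riesz theorem there is $b\in L^2$ with $|b|_2^2\le|u|_6^{10}/S_{\rm curl}$ and
$$
\int F(u)\cdot h=\int b\cdot\operatorname{curl}h\qquad(h\in E).
$$
Taking $h=u$ gives $\int b\cdot\operatorname{curl}u=|u|_6^6=|\operatorname{curl}u|_2^2$. Therefore, by (7),
$$
|\operatorname{curl}u-b|_2^2=|b|_2^2-|u|_6^6\le|u|_6^6\Big(\frac{Q(u)}{S_{\rm curl}}-1\Big).
$$
Since $J'(u)h=\int(\operatorname{curl}u-b)\cdot\operatorname{curl}h$, the lemma follows. ∎

From now on, $\delta=(S/6)^{3/2}$.

**Lemma 2 (small mass gives strong convergence).** *Suppose that $u_n\rightharpoonup u$ in $E$ and $J'(u_n)\to0$ in $E^*$. Let $B$ be an open ball with $\int_B|u_n|^6\le\delta$ for all $n$. Then $u_n\to u$ in $L^6_{\rm loc}(B)$.*

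*Proof.* Apply (3) to $u_n-u$. On $B$, write the curl-free part as the gradient of a function $\varphi_n$ with mean zero. By the continuity in (3) and Poincaré's inequality,
$$
u_n-u=v_n+\nabla\varphi_n\ \text{ in }B,\qquad\operatorname{div}v_n=0,\qquad v_n\rightharpoonup0\text{ in }D,\qquad\varphi_n\rightharpoonup0\text{ in }W^{1,6}(B).
$$
By the Rellich–Kondrachov theorem, $v_n\to0$ in $L^2(B)$ and $\varphi_n\to0$ in $L^6(B)$.

*Two test fields.* The sequence $g_n=F(u_n)-F(u)$ is bounded in $L^{6/5}$. If $h_n\rightharpoonup0$ in $E$, then both $J'(u_n)h_n$ and $J'(u)h_n$ tend to zero. Taking their difference gives
$$
\int g_n\cdot h_n=\int\operatorname{curl}v_n\cdot\operatorname{curl}h_n+o(1).
$$
Fix $\chi\in C_c^\infty(B)$. Take first $h_n=\chi^2v_n$. By (4) and the identity $\nabla v_n:\nabla(\chi^2v_n)=|\nabla(\chi v_n)|^2-|\nabla\chi|^2|v_n|^2$, we get
$$
\int\chi^2g_n\cdot v_n=|\nabla(\chi v_n)|_2^2+o(1). \tag{8}
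$$
Take next $h_n=\nabla(\chi^2\varphi_n)$. Its curl vanishes and $\varphi_n\nabla(\chi^2)\to0$ in $L^6$, so
$$
\int\chi^2g_n\cdot\nabla\varphi_n=o(1). \tag{9}
$$

*Subtract (9) from (8).* The matrix $F'(a)=|a|^4I+4|a|^2a\otimes a$ is symmetric, and $0\le F'(a)\le5|a|^4I$. Hence, on $B$,
$$
g_n=M_n(v_n+\nabla\varphi_n),\qquad M_n=\int_0^1F'\big((1-t)u+tu_n\big)\,dt .
$$
Here $M_n$ is symmetric, and $0\le M_n\le\frac52(|u_n|^4+|u|^4)I$ by convexity of $|\cdot|^4$. By symmetry, the mixed terms cancel in
$$
g_n\cdot(v_n-\nabla\varphi_n)=M_nv_n\cdot v_n-M_n\nabla\varphi_n\cdot\nabla\varphi_n\le\tfrac52\big(|u_n|^4+|u|^4\big)|v_n|^2 .
$$
Weak lower semicontinuity gives $\int_B|u|^6\le\delta$. So (8), (9), Hölder's inequality and (5) yield
$$
|\nabla(\chi v_n)|_2^2\le5\delta^{2/3}|\chi v_n|_6^2+o(1)\le\tfrac56|\nabla(\chi v_n)|_2^2+o(1).
$$
Thus $|\nabla(\chi v_n)|_2\to0$.

*Add (9) to (8).* We now obtain $\int\chi^2g_n\cdot(u_n-u)\to0$. For $a,b\in\mathbb R^3$,
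$$
(F(a)-F(b))\cdot(a-b)=\tfrac12(|a|^4+|b|^4)|a-b|^2+\tfrac12(|a|^4-|b|^4)(|a|^2-|b|^2)\ge\tfrac1{16}|a-b|^6 .
$$
Hence $\int\chi^2|u_n-u|^6\to0$. ∎

## 4. Proof of the Theorem

**Existence of a minimizer, and (d).** Let $(u_n)\subset\mathcal N$ be a minimizing sequence. By (7),
$$
|\operatorname{curl}u_n|_2^2=|u_n|_6^6\to S_{\rm curl}^{3/2},\qquad|u_n|_6^6\ge S^{3/2}>\delta .
$$
Let $\rho_n$ be the infimum of the radii of the balls $B$ with $\int_B|u_n|^6>\delta$. Such balls exist, and $\rho_n>0$ by absolute continuity of the integral. Choose one of radius less than $2\rho_n$, and use the symmetries to turn it into the unit ball. After this rescaling,
$$
\int_{B(0,1)}|u_n|^6>\delta,\qquad\int_{B(x,1/2)}|u_n|^6\le\delta\quad\text{for all }x\in\mathbb R^3. \tag{10}
$$

Pass to a subsequence with $u_n\rightharpoonup u$ in $E$. Lemma 1 gives $J'(u_n)\to0$ in $E^*$. Lemma 2 then gives $u_n\to u$ in $L^6_{\rm loc}(\mathbb R^3)$.

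By (10), $u\neq0$. Moreover, $F(u_n)\to F(u)$ in $L^{6/5}_{\rm loc}$. Hence $J'(u)h=\lim J'(u_n)h=0$ for $h\in C_c^\infty$, and $J'(u)=0$ by density. So $u$ is a nonzero solution, and in particular $u\in\mathcal N$. By (7) and weak lower semicontinuity,
$$
S_{\rm curl}^{3/2}\le|u|_6^6\le\lim|u_n|_6^6=S_{\rm curl}^{3/2}.
$$
Thus $u$ is a minimizer. We also have $|u_n|_6\to|u|_6$ and $|\operatorname{curl}u_n|_2\to|\operatorname{curl}u|_2$. Since $L^6$ and $L^2$ are uniformly convex, $u_n\to u$ in $E$.

**The rest of (b).** The value of the infimum is given by (7). If $u\in\mathcal N$ is any minimizer, then $Q(u)=S_{\rm curl}$, so equality holds in (1), and $J'(u)=0$ by Lemma 1. Since $\mathcal N$ contains all nonzero solutions, $u$ is a ground state.

Conversely, let $u\in E\setminus W$ give equality in (1). By Section 2 there is a unique pair $(t,w)$ with $t(u+w)\in\mathcal N$, and $Q(t(u+w))=Q(u)=S_{\rm curl}$. By (7), this field is a minimizer.

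**Proof of (a).** Decompose a minimizer as $u=v+w$ according to (3). Then $v\ne0$, and
$$
S\,d(u)^2\le S|v|_6^2\le|\nabla v|_2^2=S_{\rm curl}\,d(u)^2 .
$$
Suppose that $S_{\rm curl}=S$. Then equality holds throughout (5). Equality in the triangle inequality in $L^3$ forces each $f_k^2$ to be a constant multiple of $\sum_jf_j^2=|v|^2$. Since $f_k\ge0$, each $f_k$ is a constant multiple of $|v|$. Hence $v=|v|e$ for a constant unit vector $e$.

Now $0=\operatorname{div}v=\partial_e|v|$, so $|v|$ is invariant under translations in the direction $e$. As $v\in L^6$, this forces $v=0$, a contradiction.

**Proof of (c).** Clearly $S_{\rm curl}(\Omega)\ge S_{\rm curl}$. The function $d$ is $1$-Lipschitz in $L^6$, so $Q$ is continuous on the open set $E\setminus W$. By density, $S_{\rm curl}$ is the infimum of $Q$ over $C_c^\infty(\mathbb R^3,\mathbb R^3)\setminus W$. A translation and a dilation move the support of any such field into $\Omega$ without changing $Q$. Hence $S_{\rm curl}(\Omega)\le S_{\rm curl}$. ∎

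## 5. A by-product

Lemma 2 does not assume the constraint $\operatorname{div}F(u_n)=0$, on which the compactness theorems of [1, 2] depend. The introduction of [1] notes that it is not clear whether the weak limit of a general Palais–Smale sequence is a critical point. The lemma shows that it is, also for the Brezis–Nirenberg functional $J_\lambda(u)=J(u)+\frac\lambda2|u|_2^2$ considered there.

**Corollary.** *Let $\Omega$ be a bounded open set and $\lambda\le0$, or let $\Omega=\mathbb R^3$ and $\lambda=0$. Suppose that $u_n\rightharpoonup u$ in $E(\Omega)$ and $J_\lambda'(u_n)\to0$ in $E(\Omega)^*$. Then there is a finite set $\Sigma$ such that a subsequence converges to $u$ in $L^6_{\rm loc}(\Omega\setminus\Sigma)$, and $J_\lambda'(u)=0$.*

*Proof.* Lemma 2 holds for $J_\lambda$ and balls $B\subset\Omega$. Indeed, its two test fields have compact support in $B$, so they belong to $E(\Omega)$ by mollification. Replacing $F(a)$ by $F(a)+|\lambda|a$ replaces $M_n$ by $M_n+|\lambda|I$. This adds $|\lambda|\int\chi^2|v_n|^2=o(1)$ in the subtraction step and a nonnegative term in the addition step.

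Pass to a subsequence for which $|u_n|^6dx$ converges weakly-$*$ to a finite measure $\nu$. The set $\Sigma=\{x:\nu(\{x\})\ge\delta\}$ is finite. Every point of $\Omega\setminus\Sigma$ is the centre of a ball $B\subset\Omega$ with $\nu(\overline B)<\delta$, so $\int_B|u_n|^6\le\delta$ for large $n$. The lemma gives $u_n\to u$ in $L^6_{\rm loc}(\Omega\setminus\Sigma)$.

The sequence $F(u_n)$ is bounded in $L^{6/5}$ and $\Sigma$ has measure zero. Hence $F(u_n)\rightharpoonup F(u)$ in $L^{6/5}$, and $J_\lambda'(u)=0$. ∎
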